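\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Riem}{Riem}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\labelenumi}{(\roman{enumi})}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{keylemma}[theorem]{Key lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[The dominant energy condition on arbitrary Lorentzian manifolds]{The dominant energy condition on arbitrary Lorentzian manifolds, and obstructions in dimension three}
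\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the light cones of every Lorentzian manifold of dimension $\geq4$ can be widened in such a way that the strict dominant energy condition and the strict causal convergence condition hold everywhere. This removes the compactness assumption and all topological assumptions from a theorem of Nardmann.

\smallskip\noindent
In dimension $3$ the statement is false. On a closed oriented $3$-manifold, the plane distributions towards which the cones can be widened under the energy conditions are precisely the confoliations. Moreover, a closed nonorientable $3$-manifold with first Betti number $\geq2$ has no Lorentzian metric whose Ricci curvature is positive on all lightlike vectors.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Call a Lorentzian metric $g'$ \emph{wider} than $g$ iff every $g$-causal vector is $g'$-timelike. This article is about two questions:
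\begin{itemize}
\item Given a Lorentzian metric, is there a wider one which satisfies the dominant energy condition and the timelike convergence condition at every point?
\item Can the topology of a manifold of dimension $\geq3$ allow Lorentzian metrics, but forbid these conditions?
\end{itemize}

The best previous result known to me is due to Nardmann (\cite{N}, Theorems 0.5 and 8.4; see also the survey \cite{FN}). In dimension $n\geq4$, he obtains a wider metric which satisfies the strict forms of both conditions on a prescribed \emph{compact} subset. For $n=4$ he assumes time- and space-orientability and, if the manifold is closed, that its signature is divisible by $4$. For $n=3$ he assumes that there is a spacelike contact structure. In \cite[8.5]{N}, he expects that neither compactness nor the assumptions in dimension $4$ are needed. We confirm both expectations.

\begin{theorem}\label{A}
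Let $(M,g)$ be any Lorentzian manifold of dimension $n\geq4$, or a Lorentzian $3$-manifold which admits a spacelike contact structure. Let $\Lambda\in\R$, let $U\subseteq M$ be open and nonempty. Then $M$ carries a Lorentzian metric $g'$ with the following properties:
\begin{itemize}
\item $g'$ is wider than $g$;
\item on all of $M$, it satisfies the strict causal convergence condition;
\item on all of $M$, it satisfies the strict dominant energy condition with respect to $\Lambda$;
\item every codimension-one foliation of $U$ has a $g'$-timelike tangent vector.
\end{itemize}
\end{theorem}

After attaching a collar, one sees that the topology change theorem \cite[Theorem 0.7]{N} holds without its assumptions in dimension $4$ as well.

\smallskip
Can the remaining assumption, in dimension $3$, be dropped too? It cannot, and we can say exactly in which directions the cones may be opened.

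\begin{theorem}\label{B}
Let $H=\ker\alpha$ be a cooriented plane distribution on a closed connected oriented $3$-manifold. The following statements are equivalent:
\begin{enumerate}
\item $H$ is a confoliation, i.e., $\alpha\wedge d\alpha$ does not change its sign.
\item For each Lorentzian metric $g$ which makes $H$ spacelike and each $\Lambda\in\R$, some metric wider than $g$ satisfies the timelike convergence condition and the dominant energy condition with respect to $\Lambda$.
\item For each Lorentzian metric $g$ which makes $H$ spacelike, some metric wider than $g$ satisfies the strict lightlike convergence condition.
\end{enumerate}
\end{theorem}

Since (i) can be destroyed by changing $H$ in a ball, the first question has a negative answer on every closed orientable $3$-manifold. In the nonorientable case, there is an obstruction which does not involve the cones at all. It answers the second question.

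\begin{theorem}\label{C}
Let $M$ be a closed connected $3$-manifold with $b_1(M)\geq2$, let $\Lambda>0$. The following statements are equivalent:
\begin{enumerate}
\item $M$ is orientable.
\item Some Lorentzian metric on $M$ satisfies the timelike convergence condition and the dominant energy condition with respect to $\Lambda$.
\item Some Lorentzian metric on $M$ satisfies the strict lightlike convergence condition.
\end{enumerate}
\end{theorem}

For instance, the product of a Klein bottle and a circle has no such metric. An assumption like $b_1\geq2$ is necessary, as the product metrics on $\R P^2\times S^1$ show. We do not settle (iii) for every nonorientable manifold with $b_1=1$, and we do not address the question of geodesic completeness raised in \cite[8.5]{N}.

\smallskip
Theorem \ref{A} rests on Nardmann's idea of stretching a metric transversely to a nonintegrable distribution. We let the stretching factor vary; the way it is chosen is related to the method of M\"uller and Nardmann \cite{MN}. In dimension $4$, the twistedness of the distribution may be forced to vanish along curves. There we make it curl-free and insert a tube of dust.

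\smallskip
Theorems \ref{B} and \ref{C} follow from an intersection theorem in the spirit of Frankel's \cite{F}, for sets which are concave in \emph{one} of the two lightlike directions of their boundary (Theorem \ref{frankel}). A model is provided by magnetic flows on surfaces, which describe the light rays of stationary metrics. Taimanov \cite{Ta} found locally minimising closed orbits for strong magnetic fields that change sign, and Assenza \cite{As} showed that positive magnetic curvature at all low energies prevents a sign change. Our metrics have no symmetry, so the action functional of that theory is not available.

\section{Preliminaries: Energy conditions and twistedness}

We use the terminology of \cite{N}; in particular, causal and spacelike vectors are nonzero. The \emph{timelike convergence condition} says that $\Ric(v,v)\geq0$ for timelike $v$. The \emph{strict lightlike} [\emph{causal}] \emph{convergence condition} says that $\Ric(v,v)>0$ for lightlike [causal] $v$. Put $G_\Lambda=\Ric-\frac12\scal g+\Lambda g$. The [\emph{strict}] \emph{dominant energy condition with respect to $\Lambda$} says that $G_\Lambda(v,w)\geq0$ [$>0$] for all causal $v,w$ in the same half-cone.

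\begin{lemma}\label{strict}
In dimension $3$, the timelike convergence condition and the dominant energy condition with respect to some $\Lambda>0$ imply the strict lightlike convergence condition.
\end{lemma}
\begin{proof}
Otherwise $\Ric(k,k)=0$ for a lightlike $k$. Choose a lightlike $l$ with $g(k,l)=-1$ and a unit vector $e\perp k,l$. The vectors $k_s=k+se+\frac12s^2l$ are lightlike, and
\[
0\leq G_\Lambda(k_s,k_{-s})=-s^2\big(\Ric(k,l)+2\Lambda\big)+O(s^4).
\]
Thus $\Ric(k,l)<0$, so $\Ric$ is negative on the timelike vector $k+\eps l$ for small $\eps>0$.
\end{proof}

Let $\cE$ be the open convex cone of symmetric bilinear forms $R$ on Minkowski space $(\R^n,g_0)$ such that $R(v,v)>0$ and $(R-\frac12(\tr R)g_0)(v,w)>0$ for all causal $v,w$ in the same half-cone. A metric $g$ satisfies the two curvature conditions of Theorem \ref{A} if, in orthonormal frames, both $\Ric$ and $\Ric-\frac{2\Lambda}{n-2}g$ lie in $\cE$.

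For a skew-symmetric matrix $w=(w_{ij})_{1\leq i,j<n}$, define $b(w)$ by
\[
b_{00}=\tfrac14\sum_{i,j}w_{ij}^2,\qquad b_{0i}=0,\qquad b_{ij}=\tfrac12\sum_kw_{ik}w_{jk}.
\]

\begin{lemma}\label{cone}
There is a $c_0>0$ such that $b(w)+\lambda\mathbf 1+R\in\cE$ whenever $|R|<c_0(|w|^2+\lambda)$. Here $\mathbf 1=\diag(1,\dots,1)$, and $\lambda\geq0$ if $n=4$, while $\lambda=0$ otherwise.
\end{lemma}
\begin{proof}
As in \cite[8.2]{N}, put $w\neq0$ into normal form, with eigenvalues $\pm i\nu_j$ and possibly $0$. Then $b(w)$ is diagonal and nonnegative, and $b_{00}=\tr b=\frac12|\nu|^2$. The form $b-\frac12(\tr b)g_0$ has time entry $\frac34|\nu|^2$ and space entries of modulus $\leq\frac14|\nu|^2$. So $b(w)\in\cE$. For $n=4$ we have $\mathbf 1-\frac12(\tr\mathbf 1)g_0=\diag(2,0,0,0)$, so $\mathbf 1\in\cE$. Convexity, homogeneity and compactness yield the claim.
\end{proof}

\begin{notation}\label{data}
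Let $V\subset TM$ be a line distribution with a fibre metric, hence with a flat connection. Let $\alpha$ be a $V$-valued $1$-form which is injective on $V$, and let $h$ be a Riemannian metric on the bundle $TM/V\cong H:=\ker\alpha$. The \emph{twistedness} is $\omega=d\alpha|_H$. Locally we trivialise $V$ by a unit section and use frames $(e_0,\dots,e_{n-1})$ with $e_0\in V$, $\alpha(e_0)=1$, and $e_1,\dots,e_{n-1}\in H$ orthonormal. The indices $i,j,k$ are positive, and $\omega_{ij}=\omega(e_i,e_j)$. We call $\omega$ \emph{curl-free} at one of its zeros iff $\sum_je_j\omega_{ji}=0$ there for all $i$. For a positive function $f$, the \emph{stretched metric} is
\[
g_f=-f^{-2}\alpha^2+h .
\]
\end{notation}

\section{The Ricci curvature of stretched metrics}

We write $\Ric_f$ for the matrix of the Ricci tensor of $g_f$ in the orthonormal frame $(fe_0,e_1,\dots,e_{n-1})$. A complete formula is stated in \cite[7.4]{N}; we derive the part that we need.

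\begin{lemma}\label{ricci}
There are matrix-valued functions $m,r$, independent of $f$, with the following property. If $0<\eps\leq1$, and if at some point the $2$-jet of $f$ has norm $\leq\eps$ and $|e_if|,|e_ke_if|\leq\eps|\omega|$ for all $i,k$, then at this point
\begin{equation}\label{expansion}
\Ric_f=b(w)+f^{-1}m+r+O(\eps)(1+|w|^2),\qquad w:=\omega/f,
\end{equation}
with locally uniform constants. The term $m$ vanishes at each curl-free zero of $\omega$.
\end{lemma}
\begin{proof}
Write $[e_i,e_j]=-\omega_{ij}e_0+\sum c_{ij}^ke_k$ and $[e_0,e_i]=a_ie_0+\sum d_i^ke_k$. The structure functions of the orthonormal frame are
\[
-w_{ij},\qquad c_{ij}^k,\qquad a_i-\phi_i,\qquad fd_i^k,\qquad\text{where }\phi_i=e_if/f=O(\eps|w|).
\]
The Ricci matrix is a universal quadratic form in these functions plus a universal linear form in their derivatives along the frame. We have
\begin{align*}
e_kw&=f^{-1}e_k\omega-w\phi_k, & fe_0w&=e_0\omega-w\,e_0f,\\
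e_k\phi_i&=f^{-1}e_ke_if-\phi_i\phi_k, & fe_0\phi_i&=e_0e_if-\phi_i\,e_0f .
\end{align*}
This gives \eqref{expansion}, where $m$ is a linear combination of the $e_k\omega$, $\omega c$, $\omega a$, and $r$ is a linear combination of the $e_0\omega$, $e_kc$, $e_ka$, $\omega d$ and of terms quadratic in $(a,c)$. The part quadratic in $w$ is the Ricci tensor of the two-step nilpotent group with structure constants $-w_{ij}$, which is $b(w)$. The part of $m$ linear in $(e_k\omega_{ij})$ is $\mathrm O(n-1)$-equivariant. Hence it has only $0i$-entries, and these are a multiple of the contraction $\sum_je_j\omega_{ji}$.
\end{proof}

For constant $f$, the terms $m,r$ are coefficients of the Laurent polynomial $\Ric_f$. So their norms do not depend on the frame.

\begin{lemma}\label{dust}
Let $n=4$, let $\psi=\kappa|\omega|^2$ for a smooth function $\kappa$. Replace $(\alpha,h)$ by $(e^\psi\alpha,e^{-2\psi}h)$. Then $\omega_{ij}$ is multiplied by $e^{3\psi}$, the term $m$ changes by $O(|\omega|^2)$, and at the zeros of $\omega$ the term $r$ changes by $(\sum_ke_ke_k\psi)\mathbf 1$.
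\end{lemma}
\begin{proof}
The new frame is $(e^{-\psi}e_0,e^\psi e_i)$. Up to the factor $e^\psi$, the functions $a,c$ change by constant linear combinations of the $e_i\psi=O(|\omega|)$. This proves the first two claims. It also shows that at a zero, $r$ changes by a universal linear function of the symmetric matrix $(e_ke_i\psi)$. That function can be read off from the metric $-e^{2\psi(x)}dt^2+e^{-2\psi(x)}|dx|^2$ on $\R\times\R^3$, whose Ricci tensor is $(\Delta\psi)\mathbf 1$ wherever $\psi$ and $d\psi$ vanish.
\end{proof}

\section{Global existence of distributions with curl-free zeros}

We use Gromov's theorem on ample relations (\cite[2.4.3]{G}, \cite[Theorem 4.2]{Sp}): if a formal solution of an open ample first-order relation is holonomic near a closed set, then there is a genuine solution which agrees with it near that set and approximates its underlying section in the fine $C^0$-topology.

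As McDuff observed \cite{McD}, the relation $\alpha\wedge d\alpha\neq0$ is ample in dimension $4$. Indeed, on the principal subspace defined by a covector $\tau$, the form $\alpha\wedge d\alpha$ varies by $\alpha\wedge\tau\wedge\gamma$ with arbitrary $\gamma$, and this linear map of $\gamma$ has rank $0$ or $2$. The same applies to forms with values in a flat line bundle.

\begin{proposition}\label{curlfree}
On every Lorentzian $4$-manifold there exist data as in \ref{data} such that $H$ is spacelike, $\omega$ is transverse to the zero section, all zeros of $\omega$ are curl-free, and the curve $Z=\omega^{-1}(0)$ is transverse to $H$ outside a closed discrete set.
\end{proposition}
\begin{proof}
Let $V$ be a timelike line distribution, $H_0=V^\perp$, $h=g|_{H_0}$, and let $\alpha_0$ be the projection to $V$. Identifying each complement of $V$ with $H_0$, we regard twistedness as a section of the rank-$3$ bundle $E=\Lambda^2H_0^*\otimes V$. Take a generic section $s$ of $E$. Its zero set $Z$ is a properly embedded $1$-manifold, tangent to $H_0$ only on a closed discrete set. Its derivative is an isomorphism $Ds\colon\nu\to E|_Z$, where $\nu=TM|_Z/TZ$.

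\smallskip
\emph{First step.} The Hodge star identifies $E$ with $H_0$ up to sign. Call a linear map $\Theta\colon\nu\to E$ \emph{admissible} iff the induced endomorphism of $H_0$ is symmetric and trace-free. The admissible maps form a vector bundle of rank $5$ over $Z$. (At a tangency point, one has a trace-free symmetric endomorphism of the plane $H_0\cap TZ^\perp$, and the value on $V$ is arbitrary.) Each fibre contains isomorphisms. These have both orientations, since $\Theta$ can be replaced by $-\Theta$.

We claim that $Ds$ is homotopic through isomorphisms to an admissible $\Theta$. By what we have just said, this can be achieved near a closed discrete set which contains the tangency points and cuts $Z$ into compact arcs. On the remaining arcs, $\nu\cong H_0$. The invertible trace-free symmetric $3\times3$ matrices with a given sign of the determinant form a connected set, which deforms to $\{\pm(\mathbf 1-3uu^\top):u\in S^2\}$ with the appropriate sign. When $u$ runs through half a great circle, we get a loop homotopic to a loop of reflections (or their negatives), and this generates the fundamental group $\Z/2$ of the corresponding component of $\mathrm{GL}_3(\R)$. So every path with admissible endpoints is homotopic, relative to these, to an admissible path. This proves the claim.

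\smallskip
\emph{Second step.} On a tubular neighbourhood of $Z$ there is a closed $V$-valued form $\alpha'$ which equals $\alpha_0$ at the points of $Z$: pull back $\alpha_0|_{TZ}$ and add the differential of a fibrewise linear function. If $\beta$ is a $V$-valued $1$-form whose $1$-jet vanishes along $Z$, then the twistedness of $\alpha'+\beta$ vanishes on $Z$, with derivative $D(d\beta|_{H_0})$. This depends linearly on the $2$-jet of $\beta$, and its possible values are exactly the trace-free maps $\nu\to E$.

To see this at a point, choose coordinates $(z,x_1,x_2,x_3)$ with $Z=\{x=0\}$ and either $H_0=\ker dz$ or $H_0=\ker dx_3$ at that point. In the first case we obtain all closed $2$-forms on $\R^3$ with linear coefficients. In the second case we obtain the forms $l\,dx_1\wedge dx_2+(\partial_1q\,dx_1+\partial_2q\,dx_2)\wedge dz$, with $l(x)$ linear and $q(x)$ quadratic. Both times this is the $8$-dimensional space of trace-free maps.

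Hence we can choose $\beta$ so that the derivative is $\Theta$. Symmetry of $\Theta$ means that the zeros are curl-free. Interpolating to $\alpha_0$ in a thin neighbourhood of $Z$, we get a form $\alpha_1$ on $M$ with spacelike kernel which equals $\alpha'+\beta$ near $Z$.

\smallskip
\emph{Third step.} On a thin punctured neighbourhood of $Z$, the twistedness of $\alpha_1$ is homotopic to $s$ through nowhere vanishing sections, by the first step. Its germ along $Z$ therefore extends to a section of $E$ without zeros outside $Z$. Lift this section to a $V$-valued $2$-form $\Omega$ which equals $d\alpha_1$ near $Z$. Then $(\alpha_1,\Omega)$ yields a formal solution of $\alpha\wedge d\alpha\neq0$ on $M\setminus Z$ which is holonomic near $Z$. Apply Gromov's theorem on $M\setminus Z$, relative to a closed punctured neighbourhood of $Z$.
\end{proof}

\section{Proof of Theorem \ref{A}}

By \cite[Theorem 0.1]{N} with $A=M\setminus U$, we can enlarge the cones of $g$ so that every codimension-one foliation of $U$ has a timelike tangent vector. All wider metrics inherit this property. It remains to arrange the first three statements.

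Choose data as in \ref{data} with $H$ spacelike. For $n=4$ use Proposition \ref{curlfree}. In the other dimensions we can take $Z=\omega^{-1}(0)$ to be empty: for $n=3$ by assumption, and for $n\geq5$ because such distributions are fine $C^0$-dense \cite[Theorem 6.1]{N}. We use frames on a fixed locally finite cover by compact sets.

\smallskip
\emph{First step: for each continuous $\eps\colon M\to(0,1]$, some $f>0$ satisfies the assumptions of Lemma \ref{ricci} everywhere.} Take a proper function $u_0\geq0$ which is constant near each tangency point of $Z$. Along the transverse part of $Z$, the conditions
\[
u|_Z=u_0|_Z,\qquad e_iu=0,\qquad e_ke_iu=0
\]
determine a unique $2$-jet. They are consistent because $[e_k,e_i]\in H$ along $Z$. Near the tangency points, this is the jet of $u_0$. Choose a smooth $u$ with these jets and $|u-u_0|\leq1$. Let $\chi\geq0$ be compactly supported and positive on $[0,1]$. The functions $f_j=\chi(u-j)$, $j\in\Z$, have compact, locally finite supports and no common zero. The derivatives $e_if_j$ and $e_ke_if_j$ vanish on $Z$, so they are $O(|\omega|)$ by transversality. Take $f=\sum\eps_jf_j$ with sufficiently small constants $\eps_j>0$.

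\smallskip
\emph{Second step: a neighbourhood of $Z$.} Put $\Lambda'=|\frac{2\Lambda}{n-2}g_0|$. Since $m$ vanishes on $Z$, we have $|m|\leq(A-1)|\omega|$ for a continuous function $A\geq1$. Choose $\kappa>0$ so large that $\lambda:=\sum_ke_ke_k(\kappa|\omega|^2)$, which equals $2\kappa\sum_k|e_k\omega|^2>0$ on $Z$, satisfies
\[
c_0\lambda>|r|+A^2/c_0+\Lambda'+c_0\quad\text{on }Z.
\]
Now modify the data as in Lemma \ref{dust}. On a neighbourhood $N$ of $Z$ which does not depend on $f$, the new terms satisfy
\[
|m|\leq A|\omega|,\qquad |r-\lambda\mathbf 1|+A^2/c_0+\Lambda'+c_0<c_0\lambda .
\]
Choose the function $\eps$ so small that the error in \eqref{expansion} is at most $\frac{c_0}4(1+|w|^2)$ on $M$. On $N$ we have $|f^{-1}m|\leq A|w|\leq\frac{c_0}4|w|^2+A^2/c_0$, hence
\[
|\Ric_f-b(w)-\lambda\mathbf 1|+\Lambda'<c_0(|w|^2+\lambda).
\]

\emph{Third step.} Outside $N$, the function $|\omega|$ has locally a positive lower bound. There the last inequality holds with $\lambda=0$ if the function $\eps$ is small enough, because $|w|^2=|\omega|^2/f^2$ dominates $|m|/f+|r|+\Lambda'+c_0$. By Lemma \ref{cone}, $g_f$ satisfies both curvature conditions on $M$. Finally, $\alpha$ vanishes on no $g$-causal vector, so $g_f$ is wider than $g$ when $\eps$ is small enough. \qed

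\section{Creating conjugate points}

From now on the dimension is $3$. Norms, lengths and distances refer to an auxiliary Riemannian metric. Along an affinely parametrised lightlike geodesic $\gamma$, a Jacobi field orthogonal to $\dot\gamma$ has modulo $\dot\gamma$ the form $xw$, where $w$ is a parallel unit normal and
\begin{equation}\label{jacobi}
x''+Rx=0,\qquad R=\Ric(\dot\gamma,\dot\gamma).
\end{equation}
Call a metric \emph{focusing} iff it satisfies the strict lightlike convergence condition and every inextendible lightlike geodesic has a pair of conjugate points. The second property needs attention because geodesics may be incomplete.

Let $N$ be the bundle of lightlike vectors of norm $1$, with the geodesic flow parametrised by auxiliary arclength $t$. Call an orbit \emph{bad} iff it has no conjugate points.

\begin{lemma}\label{sink}
Every nonempty compact union of bad orbits on which $\Ric>0$ contains a closed orbit which is a hyperbolic attractor or repeller.
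\end{lemma}
\begin{proof}
Put $m=|\dot\gamma|$. On a bad orbit, \eqref{jacobi} has a positive solution $x$. Then $\vartheta=x'/(mx)$ is a global solution of
\[
d\vartheta/dt=-\vartheta^2-(m'/m^2)\vartheta-R/m^2 ,
\]
whose coefficients are functions on $N$. Global solutions are uniformly bounded, so they form a compact invariant subset of $N\times\R$. Consider a minimal subset of it. Since $\vartheta$ crosses $0$ only strictly downwards, it has no zero there. After reversing the flow if necessary, we have $\vartheta\leq-c<0$.

Now $\frac d{dt}\log x=\vartheta$ and $\frac d{dt}\log|x'|=-R/(m^2\vartheta)$. So $x$, $1/(mx)=\vartheta/x'$ and their product $1/m$ decay exponentially, with uniform constants. The linearised flow, modulo the flow direction, acts on the Jacobi fields $Y$ with $g(Y,\dot\gamma)$ constant, modulo tangential ones. It preserves the flag $\R\,xw\subset\{Y\perp\dot\gamma\}$. On the three successive quotients, norms evolve like $x$, $1/(mx)$ and $1/m$, because the Wronskian and $g(Y,\dot\gamma)$ are constant. Thus the flow contracts transversally at a uniform exponential rate along a recurrent orbit. A long return map is then a contraction of a small transversal disc into itself. Its fixed point lies on an attracting closed orbit, which by recurrence is the given orbit.
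\end{proof}

\begin{proposition}\label{focusing}
On a closed $3$-manifold, every metric $g$ with the strict lightlike convergence condition is a $C^1$-limit of focusing metrics.
\end{proposition}
\begin{proof}
The bad orbits form a compact set. Only finitely many of them are closed: otherwise a Hausdorff limit of distinct closed ones would contain an attracting or repelling closed orbit, which is absurd. On each of the corresponding closed geodesics choose a short embedded arc which avoids all crossings. Near the arc take coordinates $(u,v,x)$ such that the arc is $\{v=x=0\}$, $u$ is an affine parameter, and $g=2\,du\,dv+dx^2$ along it. Let $\beta(u)\geq0$ be a bump function.

We use a logarithmic cutoff, as in Gromov's local flexibility lemma (see \cite{BH}). Let $\chi$ be nonincreasing, $1$ on $(-\infty,-2]$ and $0$ on $[-1,\infty)$. Near each arc put
\[
g_\eps=g-\beta(u)\chi_\eps\,x^2du^2,\qquad \chi_\eps=\chi(\eps\log r),\qquad r^2=v^2+x^2 .
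\]
Since $|\partial^j\chi_\eps|=O(\eps r^{-j})$ for $j=1,2$, we have $g_\eps\to g$ in $C^1$ as $\eps\to0$, and uniformly
\begin{equation}\label{more}
\Ric_{g_\eps}=\Ric_g+\beta\chi_\eps\,du^2+o(1).
\end{equation}
So the strict lightlike convergence condition persists. The old bad closed geodesics remain lightlike geodesics. We fix $\beta$ so large that they have conjugate points for every $g_\eps$.

Suppose that $g_\eps$ is not focusing, for a sequence $\eps\to0$. By Lemma \ref{sink} it has a bad closed orbit $c_\eps$. Identify the bundles $N$ of nearby metrics by projection along a timelike line distribution. Then the generators of the flows converge uniformly. By \eqref{more} and Sturm comparison, a subsequence of the $c_\eps$ converges to a union of bad $g$-orbits. This contains an attracting or repelling closed orbit $c$. Trapping neighbourhoods of $c$ persist, so $\delta_\eps:=\max_{c_\eps}\operatorname{dist}(\cdot,c)\to0$. Moreover $\delta_\eps>0$, because $c$ is not bad for $g_\eps$.

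We may assume that $\chi(\eps\log\delta_\eps)$ converges to some $\chi_*$. Define $g_*$ near $c$ like $g_\eps$, with the constant $\chi_*$ in place of $\chi_\eps$. Where $r=O(\delta_\eps)$, we have $\chi_\eps\geq\chi_*-o(1)$ and $r|\chi_\eps-\chi_*|=o(\delta_\eps)$. By the first estimate and Sturm comparison, $c$ is bad for $g_*$. By Lemma \ref{sink}, some time-$t_0$ map of the $g_*$-flow, with $t_0\in\R$, at least halves small distances to $c$. By the second estimate, the $1$-jets of $g_\eps$ and $g_*$ differ by $o(\delta_\eps)$ along $c_\eps$. Gronwall's inequality gives $\delta_\eps\leq\frac12\delta_\eps+o(\delta_\eps)$, a contradiction.
\end{proof}

\section{Concave sets and spacelike contact structures}

Let $(M,g)$ be oriented and time-oriented, with a future unit timelike vector field $T$. We use the auxiliary metric $g+2T^\flat\otimes T^\flat$. For a spacelike vector $\nu$, the plane $\nu^\perp$ contains two lightlike vectors $k$ with $g(k,T)=-1$. We name them $k_\pm(\nu)$, according to the orientation of the basis $(T,k,\nu)$. Note that $k_+(-\nu)=k_-(\nu)$.

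\begin{definition}
A smooth function $u$ is \emph{$\pm$convex at $p$} iff $\nabla u(p)$ is spacelike and $\Hess u(k,k)>0$ for $k=k_\pm(\nabla u(p))$. A closed set $C$ is \emph{$\pm$concave at $p\in C$} iff $u|_C$ has a local maximum at $p$ for no function $u$ which is $\pm$convex at $p$. It is \emph{$\pm$concave} iff this holds at all of its points.
\end{definition}

Convexity is an open condition on $2$-jets. Reversing the orientation of $M$ exchanges the two signs; reversing the time orientation does not. The second-order Lagrange condition shows:
\begin{equation}\label{dual}
\text{if $u$ is $+$convex at $p$, then $\{u\geq u(p)\}$ is $-$concave at $p$.}
\end{equation}

A \emph{cut} of a closed set $K$ consists of a relatively compact open set $B$ and a function $u$ which is $+$convex on $\overline B$ and negative on $K\cap\partial B$. It replaces $K$ by $K\setminus(B\cap\{u>0\})$. A \emph{remainder} of $K$ is the result of finitely many successive cuts. The \emph{core} of $K$ is the intersection of all remainders.

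A cut of a set is a cut of each closed subset, so any two remainders contain a common remainder. Therefore a compact set which misses the core misses some remainder. It follows that \emph{the core is $+$concave}. Indeed, a local maximum of a $+$convex function can be made strict, and then yields a cut which removes a point of the core. Since $\partial B\cap\{u\geq0\}$ is compact, this would be a cut of some remainder.

\begin{lemma}\label{contact}
If a compact set $K$ has empty core, then a neighbourhood of $K$ carries a spacelike positive contact structure.
\end{lemma}
\begin{proof}
We consider only forms which are positive on future causal vectors. Some remainder is empty. By induction, it suffices to construct a positive contact form near $K$ from one, $\alpha$, near the result of a cut $(B,u)$.

Put $k=k_+(\nabla u)$ and $\kappa=-k^\flat$. On the positive basis $(T,k,\nabla u)$, the forms $\kappa\wedge d\kappa$ and $\alpha\wedge du\wedge\kappa$ have the values $\Hess u(k,k)>0$ and $\alpha(k)g(\nabla u,\nabla u)>0$. For small $\eta>0$, the form $\beta=\kappa-\eta T^\flat$ is therefore a positive contact form on $\overline B$, and $\alpha\wedge du\wedge\beta>0$ near $K\cap B\cap\{u=0\}$.

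Let $\chi$ be $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$, with $\chi'>0$ in between. Put $\alpha_s=(1-s)\alpha+s\beta$. Near $K$, define $\tilde\alpha=\alpha_{\chi(u/\eps)}$ in $B$ and $\tilde\alpha=\alpha$ elsewhere. Then
\[
\tilde\alpha\wedge d\tilde\alpha=(\alpha_s\wedge d\alpha_s)|_{s=\chi(u/\eps)}+\eps^{-1}\chi'(u/\eps)\,\alpha\wedge du\wedge\beta .
\]
The first term is bounded, and positive for $s$ near $0$ or $1$. For the other $s$, the second term dominates when $\eps$ is small.
\end{proof}

\begin{lemma}\label{half}
Let $x\colon M\to\R$ be continuous, proper and surjective. Then there is a nonempty $+$concave set on which $x$ is bounded above, or a nonempty $-$concave set on which $x$ is bounded below.
\end{lemma}
\begin{proof}
Suppose that the core of $\{x\leq0\}$ is empty. Then finitely many cuts $(B_i,u_i)$ produce a remainder $K$ which misses $\{x=0\}$. The closed set $D=\{x\geq0\}\cup\bigcup_i(\overline B_i\cap\{u_i\geq0\})$ contains the open set $M\setminus K$. Each point of $D\cap K$ lies in some $B_i\cap\{u_i\geq0\}$. So $D$ is $-$concave by \eqref{dual}.
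\end{proof}

\section{The squared distance up to the first conjugate points}

In this section and the next, $M$ is a connected covering of a closed, oriented, time-oriented, focusing Lorentzian $3$-manifold. All auxiliary objects are chosen on the closed manifold and pulled back, so all constants are uniform.

By compactness, there is an $L$ such that each lightlike geodesic segment of length $\geq L$ has a conjugate pair in its interior. Let $\cN$ consist of the zero section and of the lightlike $v$ for which $\gamma_v(s)=\exp(sv)$ is defined on $[0,1]$, with no $s\in(0,1)$ conjugate to $0$. These segments have length $\leq L$, so $\cN$ is compact over compact subsets of $M$.

The squared distance of two points is singular where they are conjugate. We replace it by a generating family with one extra variable. For $(v,\theta)\in TM\times\R$ near $\cN\times0$, put
\begin{gather*}
e=\frac{T\times\dot\gamma_v(1)}{\sqrt{1+|T\times\dot\gamma_v(1)|^2}},\qquad
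\Pi(v,\theta)=\big(\gamma_v(0),\,\exp(\theta e)\big)\in M\times M,\\
S(v,\theta)=g(v,v)+2\theta^2 ,
\end{gather*}
where $\times$ is the cross product of $g$. Points of $M\times M$ are written $(q,p)$. The \emph{sign} of $(v,\theta)$ is the sign of $-g(v,T)$, when this is nonzero.

\begin{proposition}\label{family}
There are a closed neighbourhood $\K$ of $\cN\times0$, compact over compact sets, and a number $\mu_0>0$ with the following properties.
\begin{enumerate}
\item $\Pi$ is a submersion near $\K$.
\item Let $z\in\K$ be a critical point of $S$ on its $\Pi$-fibre, with $S(z)>0$. Then $\Pi$ has a local section through $z$ whose composition $f$ with $S$ satisfies the following at $\Pi(z)$: the gradients $\nabla_qf,\nabla_pf$ are spacelike, and $\Hess f$ is negative definite on $\R k_-(-\nabla_qf)\oplus\R k_+(-\nabla_pf)$.
\item Each $z\in\partial\K$ with $0\leq S(z)\leq\mu_0$ has a sign. Every point near $z$ is joined to $\{S<0\}$ by a path in its fibre which has this sign throughout and along which $S$ does not increase.
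\end{enumerate}
\end{proposition}
\begin{proof}
A tangent vector at $(v,0)$ is a pair $(Y,\eta)$, where $Y$ is a Jacobi field along $\gamma=\gamma_v$ and $\eta\in\R$. We have $d\Pi(Y,\eta)=(Y(0),Y(1)+\eta e)$. Since $e\perp\dot\gamma(1)$, the first variation formula says that $dS$ is the pullback of $2(-v,\dot\gamma(1))^\flat$. So all points $(v,0)$ are fibrewise critical. By the second variation formula, along a curve whose $\Pi$-image is a geodesic, $\frac12S$ has the second derivative
\[
Q(Y,\eta)=I(Y)+2\eta\,g(Y'(1),e)+2\eta^2 .
\]
Here $I(Y)=\int_0^1\big(g(Y',Y')-\Riem(Y,\dot\gamma,\dot\gamma,Y)\big)$, which is $[g(Y',Y)]_0^1$ for Jacobi fields. If $v$ is lightlike, we use the notation of \eqref{jacobi} and write $e\equiv\epsilon w$ modulo $\dot\gamma$, where $0<|\epsilon|<1$.

\smallskip
\emph{First step: the fibres.} Let $v\in\cN$. If $1$ is not conjugate to $0$, then $d\Pi$ is onto. On its kernel, $\eta\neq0$ and
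\begin{equation}\label{fibre}
Q=\eta^2\big(2-\epsilon^2x'(1)/x(1)\big),\qquad\text{where }x(0)=0 .
\end{equation}
(For $v=0$ read $Q=2\eta^2$.) This is positive, because $|x|$ is concave and so $x'(1)/x(1)\leq1$. If $1$ is conjugate to $0$, let $J\neq0$ be a Jacobi field vanishing at both ends. The image of $d_v\exp$ is $J'(1)^\perp$, and $g(J'(1),e)\neq0$. So $d\Pi$ is again onto. Its kernel is spanned by $(J,0)$, which is not in the radical of $Q$.

In both cases, the fibre derivative of $S$ has nonzero differential at $(v,0)$. Hence, near $\cN\times0$, the fibrewise critical points are exactly those with $\theta=0$. If $v\notin\cN$ is lightlike and close to $\cN$, then a conjugate point occurs just before $1$. Then $x'(1)/x(1)$ is large and positive, and \eqref{fibre} is negative.

\smallskip
\emph{Second step: the Hessian.} Let $v$ be spacelike and close to $\cN$, and put $r^2=g(v,v)$. Write $v=(t,y,0)$ with $y>|t|$ in an orthonormal basis starting with $T$. For suitable signs, $k=\pm(y,t,\pm r)$ lies in $\R k_-(v)$ and satisfies $|k-v|\leq2r$ and $|k|\geq|v|$. Extend $k$ parallel along $\gamma$ and write $k=\dot\gamma+rw$. Then $w$ is parallel and bounded, $g(w,w)=1$, and $g(w,\dot\gamma)=-r$. The plane in (ii) is $\R k(0)\oplus\R k(1)$. It suffices to find a $Q$-negative definite plane in its $d\Pi$-preimage, since such a plane can be perturbed to be transverse to the fibre.

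Consider the $3$-dimensional space $W$ of pairs $(X,\zeta)$ with $X(0)=aw$ and $X(1)+\zeta e=bw$ for some $a,b\in\R$. Put $\phi(s)=(1-s)a+sb$. Then $d\Pi$ maps $(\phi\dot\gamma+rX,r\zeta)$ to $(ak,bk)$, and
\[
Q(\phi\dot\gamma+rX,r\zeta)=r^2\tilde Q(X,\zeta),\qquad\tilde Q(X,\zeta):=Q(X,\zeta)-(b-a)^2 .
\]
We must show that $\tilde Q$ has index $\geq2$ on $W$.

If $|v|$ is small and $\zeta=0$, then $X-\phi w=O(|v|^2)(|a|+|b|)$ in $C^1$. Since $I(X)=I(\phi w)-I(X-\phi w)$ and $\Riem(w,\dot\gamma,\dot\gamma,w)=\Ric(k,k)\geq c|v|^2$, the form
\[
\tilde Q(X,0)=-\int_0^1\phi^2\Ric(k,k)+O(|v|^4)(a^2+b^2)
\]
is negative definite.

For the other $v$ it suffices, by compactness and continuity of $(W,\tilde Q)$ in $(v,w)$, to treat the limit case $r=0$, $v\in\cN\setminus0$. There $X\equiv xw$ with an arbitrary solution $x$ of \eqref{jacobi}. As no point of $(0,1)$ is conjugate to $0$, the function $x$ minimises $\int(x'^2-Rx^2)$ for its boundary values. Hence
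\[
\tilde Q(X,0)\leq-\int_0^1R\phi^2 .
\]
If $1$ is not conjugate to $0$, this is negative definite. Otherwise $\tilde Q|_{\zeta=0}$ has a negative vector $\xi$ and the radical $\R(J,0)$. In $\xi^\perp\subset W$, the vector $(J,0)$ is isotropic but not in the radical, because $g(J'(1),e)\neq0$. So $\xi^\perp$ contains a negative vector.

\smallskip
\emph{Third step.} Choose $\K$ so small that the conclusions above hold near it. A point $z\in\partial\K$ with $S(z)=0$ has a causal $v$, hence a sign. By the first step, along the fibre $S$ has at $z$ a nonzero first derivative or a negative second derivative. In either case $z$ has the property in (iii). That property is open, so compactness yields $\mu_0$.
\end{proof}

\section{An intersection theorem for concave sets}

\begin{theorem}\label{frankel}
Let $C,D\subset M$ be nonempty disjoint closed sets, where $C$ is $+$concave and $D$ is $-$concave. Assume that $\{q\in D:\operatorname{dist}(q,C)\leq R\}$ is compact for every $R$. Then the universal covering of $M$ contains no closed timelike curve and is homeomorphic to $S^2\times\R$.
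\end{theorem}

We will enlarge $C$ again and again without meeting $D$. Since spacelike geodesics do not minimise length, we measure the distance from $C$ by a mountain pass value.

An \emph{exit} is a point of $\K$ with $S\leq0$, or a point of $\partial\K$ with $S\leq\mu_0$. The exits form a closed set, and each exit outside the zero section of $TM\times\R$ has a sign. Let $C$ be $+$concave. For $q\notin C$ and $0\leq\lambda\leq\mu_0$, consider the compact set
\[
X_\lambda(q)=\{z\in\K:\Pi(z)\in\{q\}\times C,\ S(z)\leq\lambda\}.
\]
Let $\rho(q)$ be the least $\lambda$ for which a component of $X_\lambda(q)$ contains exits of both signs, and $\rho(q)=\infty$ if there is none. Put $\rho=0$ on $C$. Hausdorff limits of continua are continua, so the least $\lambda$ exists and $\rho$ is lower semicontinuous. Outside $C$ we have $\rho>0$, since the sign is continuous on $X_0(q)$.

We will often use the following fact: if a component of a compact metric space misses a closed set, then so does an open and closed set containing that component.

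\begin{lemma}\label{label}
Let $0<\mu\leq\mu_0$, and let $U$ be compact with $\rho\geq\mu$ on $U$. Then on $X=\{z\in\K:\Pi(z)\in U\times C,\ S(z)<\mu\}$ there is a locally constant function $\sigma\colon X\to\{+,-\}$ which equals the sign at exits.
\end{lemma}
\begin{proof}
Let $q\in U$ and $0\leq\lambda<\mu$. Every component of $X_\lambda(q)$ contains an exit. Otherwise, minimise $S$ on an open and closed subset without exits. The minimum point is interior to $\K$, has $S>0$, and is a local minimum of $S$ on $\Pi^{-1}(\{q\}\times C)$. So it is fibrewise critical, and the function $-f(q,\cdot)$ from \ref{family}(ii) contradicts the concavity of $C$.

Since $\rho(q)\geq\mu$, all exits of a component have the same sign. This defines $\sigma$, independently of $\lambda$. Taking Hausdorff limits, we see that both level sets of $\sigma$ are closed in each $X\cap\{S\leq\lambda\}$.
\end{proof}

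\begin{keylemma}\label{key}
Let $D$ be a closed set which is $-$concave at all of its points near $q_0\in D$. If $0<\rho(q_0)\leq\mu_0$, then $\rho|_D$ has no local minimum at $q_0$.
\end{keylemma}
\begin{proof}
Otherwise apply Lemma \ref{label} to $\mu=\rho(q_0)$ and a compact neighbourhood $U$ of $q_0$ in $D$. Let $z\in X_\mu(q_0)$ with $S(z)=\mu$. If $z\in\partial\K$, then all points of $X$ near $z$ have $\sigma$ equal to the sign of $z$: follow the paths from \ref{family}(iii) to their first exit. We claim that if $z\notin\partial\K$, then $z\in\overline X$ and $\sigma$ is constant on $X$ near $z$. Given this, $\sigma$ extends to a locally constant function on $X_\mu(q_0)$ which equals the sign at exits. That contradicts $\rho(q_0)=\mu$.

If $z$ is not fibrewise critical, flow down the fibres for a short time. This joins all points of $X$ near $z$, within $X$, to points near a single point of $X$. The claim follows.

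Let $z$ be fibrewise critical. Choose coordinates $(q,p,y)$ centred at $z$, where $q,p$ are normal coordinates and $\{y=0\}$ is the section from \ref{family}(ii). There are quadratic forms $a(q)$ and $b(p)$, negative on the two lightlike lines in \ref{family}(ii) respectively, such that $a\oplus b-\frac12\Hess f$ is positive definite. (Take them slightly negative on these lines and very large on complements.) For $z_1=(q_1,p_1,y_1)$ near $z$, put
\[
A(q)=\partial_qS(z_1)(q-q_1)+a(q-q_1),\qquad B(p)=\partial_pS(z_1)(p-p_1)+b(p-p_1).
\]
There are $r,\eps>0$, independent of $z_1$, such that for $|q|,|p|\leq r$ the function $-A$ is $-$convex, $-B$ is $+$convex, and
\begin{equation}\label{split}
S(q,p,y_1)\leq S(z_1)+A(q)+B(p)-\eps\big(|q-q_1|^2+|p-p_1|^2\big).
\end{equation}
If $(q_1,p_1)\in D\times C$, then the component of $q_1$ in $D\cap\{|q|\leq r,\ A\leq0\}$ reaches $|q|=r$, since $A|_D$ has no local minimum. The same holds for $p_1$, $C$, $B$. Taking $z_1=z$ shows that $z\in\overline X$.

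Suppose that points $z_1\in X$ with $\sigma=+$ accumulate at $z$, and that points with $\sigma=-$ do so too. By \eqref{split}, the product of the two components and $\{y_1\}$ lies in $X$, so $\sigma$ is constant on it. In the limit we get nondegenerate continua $D^\pm\subset D$ and $C^\pm\subset C$ through $0$, on which the functions $A$ and $B$ belonging to $z_1=z$ are $\leq0$. By \eqref{split}, the set $(D^+\cup D^-)\times(C^+\cup C^-)\times0$ lies in $X\cup\{z\}$. By continuity, $\sigma=\pm$ on $(D^\pm\times C^\pm\times0)\setminus\{z\}$. Choose nonzero points $q'\in D^+$ and $p'\in C^-$. Then $(\{q'\}\times C^-)\cup(D^+\times\{p'\})$ gives a connected subset of $X$ on which $\sigma$ takes both values, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{frankel}]
\emph{First step: enlarging $C$.} The set $C'=\{\rho\leq\mu_0\}$ is closed, contains $C$, and lies within bounded distance of $C$. It misses $D$, for otherwise $\rho|_D$ would attain a minimum, contrary to \ref{key}.

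It is also $+$concave. Suppose that a $+$convex function $u$ has a local maximum on $C'$ at $q_0$; we may assume that the maximum is strict. Then $q_0\notin C$, and $\rho>\mu_0$ at all other points of $\{u\geq u(q_0)\}$ near $q_0$. This contradicts \eqref{dual} and \ref{key}.

By iteration we get $+$concave sets $C=C_0\subset C_1\subset\cdots$, with $C_{j+1}=C_j'$, whose union $C_\infty$ misses $D$.

Call a set \emph{small} iff it lies in a convex normal neighbourhood in which any two points are joined by a geodesic $\gamma_v$ with $(v,0)\in\K$ and $g(v,v)<\mu_0$. All sets below some fixed diameter are small. In this step and the next, causal relations refer to such neighbourhoods. Within small sets we have:
\begin{itemize}
\item[(a)] If $\Gamma\subset C_j$ is a continuum, then $J^+(\Gamma)\cap J^-(\Gamma)\subset C_{j+1}$.
\item[(b)] If $p\in C_j$, then every path from $I^-(p)$ to $I^+(p)$ meets $C_{j+1}$.
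\end{itemize}
Statement (a) follows from the definition of $\rho$. If (b) failed, we could apply Lemma \ref{label} with $\mu=\mu_0$ to the image $U$ of the path. The vectors from the points of the path to $p$ would form a path in $X$ between exits of opposite signs.

\smallskip
\emph{Second step: a locally achronal surface without edge.} Let $\varphi_t$ be the flow of $T$. Around each $p$ choose a flow box $\Delta_p\times[-10a,10a]$, where $\Delta_p$ is a transversal closed disc centred at $p$. The sizes are independent of $p$. We choose $a$ so that the union of two intersecting boxes is small, and the radius of $\Delta_p$ so that $\Delta_p\times\{t\pm a\}\subset I^\pm(\varphi_tp)$ for $|t|\leq a$.

For $p\in C_j$, let $\Gamma_p$ be the component of $p$ in $C_{j+1}\cap(\Delta_p\times[-a,a])$. \emph{It projects onto $\Delta_p$.} Suppose that it misses the vertical segment over $y$. Then so does an open and closed subset $Y\ni p$ of this intersection. Consider the vertical rectangle over the radius from $p$ to $y$. In it, $Y$ has a polygonal neighbourhood which misses the side over $y$, and whose frontier consists of disjoint arcs and circles missing $C_{j+1}$. The upper boundary path of the rectangle from $p$ to that side contains an odd number of endpoints of these arcs. So some arc joins the upper boundary path to the lower one, contrary to (b).

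Call two points of $C_\infty$ \emph{equivalent} iff they are joined by a flow segment which lies in some $C_j$. By (a), the points of $\Gamma_p$ over a given $y$ are equivalent. For $p\in C_\infty$, let $\tau(p)$ be the supremum of all $t\geq0$ such that $\varphi_{[0,t]}(p)$ lies in some $C_j$. Suppose that $\tau$ and its time-reversed analogue are identically $\infty$. Then $C_\infty$ contains the flow box of each of its points, so $C_\infty=M$, which is false. After reversing time if necessary, the set $\Sigma$ of equivalence classes with $\tau<\infty$ is therefore nonempty. Define $\iota\colon\Sigma\to M$ by $\iota[p]=\varphi_{\tau(p)}(p)$.

Represent a class by a point $p$ with $\tau(p)<a$. For $y\in\Delta_p$, let $\phi(y)$ be the height in the flow box at which the class of $\Gamma_p$ over $y$ ends. Apply (a) to the union of $\Gamma_p$ and a segment of this class. This shows first that $\phi(y)\leq2a$, since otherwise $\tau(p)\geq a$. It then shows that no point $(y',\phi(y'))$ lies in the chronological past of $(y,\phi(y))$, since otherwise the class over $y'$ would extend beyond $\phi(y')$. So the graph of $\phi$ is achronal, and $\phi$ is continuous. We call the resulting injection $\Delta_p\to\Sigma$ a \emph{plaque}.

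If two plaques share a class, then their continua $\Gamma_p$ and a short flow segment form a small continuum in some $C_j$. By (a), the plaques agree over the whole common part of their discs, identified along the flow. Hence the open plaques are charts which make $\Sigma$ a Hausdorff topological surface. Around each point, $\iota$ maps a neighbourhood homeomorphically onto an achronal graph of uniform size.

\smallskip
\emph{Third step: moving the surface.} This step adapts the arguments of Penrose \cite{P} and Tipler \cite{Ti}. Replace $\Sigma$ by the universal covering of one of its components. The map $W:=\Sigma\times\R\to M$, $(x,t)\mapsto\varphi_t(\iota x)$, is a local homeomorphism. Pull back the smooth structure and both metrics. Since plaques have uniform size, each slab $\{|t|\leq b\}$ is complete.

A \emph{level} is a locally achronal graph of a bounded continuous function $\phi\colon\Sigma\to\R$; an example is $\phi=0$. Future timelike curves cross a level only upwards. Given a level, put $\eta=t-\phi$. For $|t|\leq1$, the map $\varphi_t$ distorts $g$ by $O(|t|)$. Hence there is a constant $c$, independent of the level, such that on $\{|\eta|\leq1\}$ the function $\eta$ is locally $c$-Lipschitz, and $\dot\eta\geq-c|\eta|$ almost everywhere along future causal curves of unit speed.

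Let $0<\eps<1$. The boundary of $I^+(\{\eta\geq\eps\})$ in $W$ is a level contained in $\{0\leq\eta\leq\eps\}$. Each of its points with $\eta<\eps$ is the future endpoint of a lightlike geodesic in this boundary which is past-inextendible or starts on $\{\eta=\eps\}$ \cite[Theorem 8.1.6]{W}. The geodesic is achronal, so its length is at most $L$. By completeness of slabs, it starts on $\{\eta=\eps\}$. Thus $\eta\geq\eps e^{-cL}$ on the new level.

Repeating this in both time directions, we get levels $\phi_j$, $j\in\Z$, with
\[
\eps e^{-cL}\leq\phi_{j+1}-\phi_j\leq\eps .
\]
Consecutive levels are a uniform positive distance apart. So $W$ is complete, and $W\to M$ is the universal covering. A closed timelike curve in $W$ would yield a future timelike curve from some $(x,t+\delta)$ to $(x,t-\delta)$ with $\delta>0$. For $\eps<\delta$ it would cross a level downwards. Hence there is no closed timelike curve.

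Finally let $p\in W$. The achronal topological surface $\partial I^+(p)$ contains $p$. Its generators have length $\leq L$ and therefore start at $p$, so it is compact. It projects injectively to $\Sigma$. By invariance of domain $\Sigma$ is compact, hence a sphere.
\end{proof}

\section{Proofs of Theorems \ref{B} and \ref{C}}

In both theorems, (ii) implies (iii) by Lemma \ref{strict}.

\begin{proof}[Proof of Theorem \ref{B}]
(i)$\Rightarrow$(ii). By Eliashberg and Thurston \cite[Theorem 2.4.1]{ET}, a smooth cooriented confoliation of a closed connected oriented $3$-manifold is a $C^0$-limit of contact structures, unless it is the foliation of $S^2\times S^1$ by spheres. In the first case Theorem \ref{A} applies. In the second case take $g'=-\eps^{-2}dt^2+\eps^2g_{S^2}$ with small $\eps$. It is wider than $g$, and has $\Ric=\eps^{-2}\diag(0,1,1)$ and $G_\Lambda=\diag(\eps^{-2}-\Lambda,\Lambda,\Lambda)$.

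\smallskip
(iii)$\Rightarrow$(i). Suppose that $\alpha\wedge d\alpha$ takes both signs. Where it is negative, Darboux' theorem gives positively oriented coordinates near a box $K=[0,1]^2\times[-1,1]$ in which $H=\ker(dz-x\,dy)$. Where it is positive, we get a box $K'$ of the same kind for the opposite orientation. A clockwise circle in the $(x,y)$-plane, lifted to $z=xy/2$, is a contractible loop transverse to $H$.

Choose $g$, with $H$ spacelike, so wide that this loop is timelike and that every spacelike plane over $K$ or $K'$ is $\ker(dz-a\,dx-b\,dy)$ with $|a|,|b-x|<\frac15$. By (iii) and Proposition \ref{focusing}, there is a wider focusing metric $g'$.

We claim that $K$ has nonempty core for $g'$. Otherwise Lemma \ref{contact} gives a positive contact form $dz-a\,dx-b\,dy$ on $K$ with these bounds. Positivity means $\tau:=a_y-b_x+a_zb-ab_z>0$. Define $\phi$ on $[0,1]^2$ by $\phi(0,0)=0$, $\phi_y=b(0,y,\phi)$ along $x=0$, and $\phi_x=a(x,y,\phi)$. Then $|\phi|<\frac25$. The function $w=\phi_y-b(x,y,\phi)$ vanishes for $x=0$ and solves $w_x=a_zw+\tau$. So $\phi_y>b>\frac45$ along $x=1$, which contradicts $|\phi|<\frac25$.

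Thus $K$ contains a nonempty $+$concave set. Likewise $K'$ contains a nonempty $-$concave set. These are disjoint, so by Theorem \ref{frankel} there is no contractible closed timelike curve. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
(i)$\Rightarrow$(ii). An orientable $3$-manifold has a contact structure (see \cite[Theorem 6.5]{N}). Choose a Lorentzian metric which makes it spacelike, and apply Theorem \ref{A}.

\smallskip
(iii)$\Rightarrow$(i). Suppose that $M$ is nonorientable. By Proposition \ref{focusing}, it has a focusing metric. Since $\chi(M)=0$ and $b_3(M)=0$, we have $b_2(M)=b_1(M)-1>0$. By Poincar\'e duality with twisted coefficients, the orientation covering carries a closed nonexact $1$-form with integral periods which changes its sign under the deck transformation.

Pull this form back to the smallest covering which is both orientable and time-orientable. Then pass to the infinite cyclic covering $\hat M$ on which it has a primitive $x$. This function is proper, surjective and Lipschitz. The covering $\hat M\to M$ is regular. It has orientation-reversing deck transformations $\psi$ with $x\circ\psi=c-x$, for arbitrarily large positive and negative constants $c$.

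By Lemma \ref{half}, there is a nonempty concave set in $\hat M$ on which $x$ is bounded on one side. Its image under a suitable $\psi$ is disjoint from it, is concave of the opposite sign, and has $x$ bounded on the other side. Since $x$ is proper and Lipschitz, Theorem \ref{frankel} applies to these two sets. So the universal covering of $M$ is homeomorphic to $S^2\times\R$. Then $\pi_1(M)$ has two ends, hence is virtually infinite cyclic, and $b_1(M)\leq1$. This is a contradiction.
\end{proof}

\begin{thebibliography}{10}

\bibitem{As} {\sc V.~Assenza}, {\em Magnetic curvature and existence of a closed magnetic geodesic on low energy levels}, \texttt{arXiv:2309.03159}.

\bibitem{BH} {\sc C.~B\"ar and B.~Hanke}, {\em Local flexibility for open partial differential relations}, Comm. Pure Appl. Math., 75 (2022), pp.~1377--1415.

\bibitem{ET} {\sc Y.~Eliashberg and W.~P. Thurston}, {\em Confoliations}, vol.~13 of University Lecture Series, American Mathematical Society, Providence, RI, 1998.

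\bibitem{FN} {\sc F.~Finster and M.~Nardmann}, {\em Some curvature problems in semi-Riemannian geometry}, \texttt{arXiv:1010.2311}.

\bibitem{F} {\sc T.~Frankel}, {\em On the fundamental group of a compact minimal submanifold}, Ann. of Math. (2), 83 (1966), pp.~68--73.

\bibitem{G} {\sc M.~Gromov}, {\em Partial differential relations}, Springer-Verlag, Berlin, 1986.

\bibitem{McD} {\sc D.~McDuff}, {\em Applications of convex integration to symplectic and contact geometry}, Ann. Inst. Fourier (Grenoble), 37 (1987), pp.~107--133.

\bibitem{MN} {\sc O.~M\"uller and M.~Nardmann}, {\em Every conformal class contains a metric of bounded geometry}, Math. Ann., 363 (2015), pp.~143--174.

\bibitem{N} {\sc M.~Nardmann}, {\em Nonexistence of spacelike foliations and the dominant energy condition in Lorentzian geometry}, \texttt{arXiv:math/0702311}.

\bibitem{P} {\sc R.~Penrose}, {\em Gravitational collapse and space-time singularities}, Phys. Rev. Lett., 14 (1965), pp.~57--59.

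\bibitem{Sp} {\sc D.~Spring}, {\em Convex integration theory}, vol.~92 of Monographs in Mathematics, Birkh\"auser Verlag, Basel, 1998.

\bibitem{Ta} {\sc I.~A. Taimanov}, {\em Closed extremals on two-dimensional manifolds}, Russian Math. Surveys, 47 (1992), pp.~163--211.

\bibitem{Ti} {\sc F.~J. Tipler}, {\em Singularities and causality violation}, Ann. Physics, 108 (1977), pp.~1--36.

\bibitem{W} {\sc R.~M. Wald}, {\em General relativity}, University of Chicago Press, Chicago, 1984.

\end{thebibliography}

\end{document}
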